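\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\End}{{\rm End}}
\newcommand{\id}{{\rm id}}
\newcommand{\Z}{{\mathbb Z}}

\title{A short proof of the intersection theorem for the Brauer groups of Sweedler Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carnovale and Cuadra determined how the subgroups of $BQ(k,H_4)$ attached to the quasitriangular and coquasitriangular structures of Sweedler Hopf algebra $H_4$ meet one another. We give a short proof of their theorem over every field $k$ of characteristic different from $2$. The subgroups are indexed by the lines in a plane of odd derivations, and a commutator identity shows that two distinct lines share only the Brauer-Wall group. Neither the isomorphism type of the subgroups nor generators for them are needed. We also recover the exact sequence involving the $8$-dimensional Hopf algebra $E(2)$.
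\end{abstract}

\section*{Introduction}

Caenepeel, Van Oystaeyen and Zhang associated in \cite{CVZ,CVZ2} a Brauer group $BQ(k,H)$ to every Hopf algebra $H$ with bijective antipode. Each quasitriangular structure $R$ on $H$ singles out a subgroup $BM(k,H,R)$, and each coquasitriangular structure $r$ a subgroup $BC(k,H,r)$. Sweedler Hopf algebra $H_4$, over a field $k$ with $char(k)\neq 2$, carries a family of each kind, $R_t$ and $r_s$ with $t,s\in k$. Van Oystaeyen and Zhang \cite{VOZ} found that $BM(k,H_4,R_0)\cong (k,+)\times BW(k)$, where $BW(k)$ is the Brauer-Wall group \cite{wall}, and Carnovale \cite{gio} extended this to all members of both families. \smallskip

The relative position of these subgroups was settled by Carnovale and Cuadra. Write $i_t$ and $\iota_s$ for the inclusions of $BM(k,H_4,R_t)$ and $BC(k,H_4,r_s)$ in $BQ(k,H_4)$. Their images all contain the same copy of $BW(k)$, and \cite[Theorem 3.5]{CC} says:
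\begin{enumerate}
\itemsep -1pt
\item[(1)] $Im(i_t)\cap Im(\iota_s)\neq BW(k)$ exactly when $ts=1$, and then $Im(i_t)=Im(\iota_s)$;
\item[(2)] $Im(i_t)\cap Im(i_s)\neq BW(k)$ exactly when $t=s$;
\item[(3)] $Im(\iota_t)\cap Im(\iota_s)\neq BW(k)$ exactly when $t=s$.
\end{enumerate}
Their proof uses the computation in \cite{VOZ} to find $2$-dimensional generators of $BM(k,H_4,R_0)$ modulo $BW(k)$. It carries them to the other subgroups by duality and cocycle twisting, and then decides which subgroups contain a given generator by solving equations in a product of three algebras. Later Bontea and Nikshych \cite{BN} identified the whole group with $PSp_2(k)\times\Z_2$ for $k$ algebraically closed of characteristic zero. Their work rests on the theory of Brauer-Picard groups of finite tensor categories, and it too takes a computation of groups of type $BM$ as input. \smallskip

In this paper we prove (1)--(3) without computing any of the groups. The Drinfeld double of $H_4$ contains a plane $V$ that acts by odd derivations on the relevant algebras. Let $u,v$ be a basis of $V$, and suppose that a class is represented by an algebra $A$ annihilated by $u$, and its inverse by an algebra $B$ annihilated by $v$. Then $B\# A\cong\End(P)$ for some module $P$. We show in Section 2 that the operator by which $v$ acts on $P$ has square zero and centralizes $B$, so that it lies in $A$, Proposition \ref{inner}. An action given by such an element can be erased without changing the class, so $[A]\in BW(k)$, Proposition \ref{erase}. The $2$-dimensional algebras of \cite{CC} serve only to exhibit classes outside $BW(k)$. In Section 3 we match the structures $R_t$ and $r_s$ with the lines of $V$ and obtain (1)--(3) as Theorem \ref{intersection}. Section 4 treats the other principal result of \cite{CC}, an exact sequence for the subgroup $BQ_{grad}(k,H_4)$. There we keep the strategy of \cite{CC} and shorten its final verification. \smallskip

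Some of the ingredients have antecedents. The use of lines in a plane is the case $n=1$ of the Lagrangian Grassmannian picture in \cite{BN}. Lemma \ref{centralizer} is an easy case of the double centralizer theorem \cite[Theorem 2.3]{ACZ}, which was applied to inner actions, for a different purpose, in \cite[Proposition 6.2]{CC}. The sign of a module $P$ already occurs in the proofs of \cite[Theorems 3.3 and 5.2]{CC}. Proposition \ref{erase} is a graded form of the classical principle that strongly inner actions do not affect Brauer classes, see \cite{bea,VOZ}. We prove what we need of all these. The only results quoted are the general facts recalled in Section 1.

\section{Preliminaries}

Throughout, $k$ is a field with $char(k)\neq 2$ and all vector spaces are finite dimensional. Our conventions are those of \cite{CC}. \medskip

{\it The Brauer group.} A Yetter-Drinfeld module over a Hopf algebra $H$ is a left module and right comodule satisfying
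$$\rho(l\cdot m)=l_{(2)}\cdot m_{(0)}\otimes l_{(3)}m_{(1)}S^{-1}(l_{(1)}).$$
Equivalently, it is a module over the double $D(H)=H^{*,cop}\bowtie H$, with $p\in H^*$ acting by $p\cdot m=m_{(0)}p(m_{(1)})$. Yetter-Drinfeld module algebras are the same as $D(H)$-module algebras. If $A$ and $B$ are such algebras, $A\# B$ is the $D(H)$-module $A\otimes B$ and $\overline{A}$ is the $D(H)$-module $A$, with respective products
$$(a\# b)(c\# d)=ac_{(0)}\#(c_{(1)}\cdot b)d,\qquad a\circ c=c_{(0)}(c_{(1)}\cdot a).$$
We write $l_P$ for the operator by which $l\in D(H)$ acts on a module $P$. The algebra $\End(P)$ is a $D(H)$-module algebra under $l\cdot f=(l_{(1)})_P\,f\,S(l_{(2)})_P$. An algebra $A\neq 0$ is {\it $H$-Azumaya} when the algebra maps
$$\begin{array}{ll}
F\colon A\#\overline{A}\to\End(A), & F(a\# b)(c)=ac_{(0)}(c_{(1)}\cdot b),\vspace{2pt}\\
G\colon \overline{A}\# A\to\End(A)^{op}, & G(a\# b)(c)=a_{(0)}(a_{(1)}\cdot c)b
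\end{array}$$
are bijective. We use the following basic facts from \cite{CVZ} and \cite[Section 2]{CVZ2}: the classes of $H$-Azumaya algebras form a group $BQ(k,H)$ with $[A][B]=[A\# B]$ and $[A]^{-1}=[\overline{A}]$, and
\begin{equation}\label{trivial}
[A]=1\iff A\cong\End(P)\mbox{ as $D(H)$-module algebras, for some } P\neq 0.
\end{equation}
The subgroup $BM(k,H,R)$ consists of the classes having a representative with coaction $\rho(a)=(R^{(2)}\cdot a)\otimes R^{(1)}$. The subgroup $BC(k,H,r)$ consists of those having a representative with action $l\cdot a=a_{(0)}r(l\otimes a_{(1)})$. \medskip

{\it Sweedler Hopf algebra and its double.} The Hopf algebra $H_4$ has basis $1,g,h,gh$, where $g$ is grouplike, $g^2=1$, $h^2=0$, $hg=-gh$ and $\Delta(h)=1\otimes h+h\otimes g$. Its quasitriangular and coquasitriangular structures are
$$R_t=\frac{1}{2}(1\otimes 1+1\otimes g+g\otimes 1-g\otimes g)+\frac{t}{2}(h\otimes h+h\otimes gh+gh\otimes gh-gh\otimes h),$$
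$$\begin{array}{c|rrrr}
r_s&1&g&h&gh \\
\hline
1&1&1&0&0\\
g&1&-1&0&0\\
h&0&0&s&-s\\
gh&0&0&s&s
\end{array}$$
with rows indexing the first argument. Using the dual basis of $H_4^*$, we set in $D(H_4)$
$$\gamma=1^*-g^*,\qquad \partial=gh,\qquad \delta=h^*+(gh)^*,\qquad z=g\gamma,\qquad V=k\partial\oplus k\delta.$$
The usual presentation of $D(H_4)$ (see \cite[Section 1]{CC}, where $\gamma=\phi(g)$ and $\delta=\phi(h)$) then reads as follows. The generators $g,\gamma$ are commuting grouplike involutions, both anticommute with the generators $\partial,\delta$, and
\begin{equation}\label{relations}
\partial^2=\delta^2=0,\qquad \partial\delta+\delta\partial=1-z,
\end{equation}
$$\Delta(\partial)=\partial\otimes 1+g\otimes\partial,\qquad \Delta(\delta)=\delta\otimes 1+\gamma\otimes\delta.$$
In particular, $z$ is a central grouplike involution. \medskip

{\it Superalgebras.} By a {\it $V$-superalgebra} we mean a $D(H_4)$-module algebra on which $g$ and $\gamma$ act equally. This amounts to a $\Z_2$-graded algebra, with $g\cdot a=(-1)^{|a|}a$, together with two anticommuting odd derivations $\partial,\delta$ of square zero. We write $[a,b]=ab-(-1)^{|a||b|}ba$ for the graded commutator.

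If $A$ and $B$ are $V$-superalgebras, so are $\overline{A}$ and $A\# B$, and $v\in V$ acts on $A\# B$ as $v\otimes 1+g\otimes v$. Hence, for $0\neq v\in V$,
$$BQ_v=\{[A]~|~A\mbox{ is an $H_4$-Azumaya $V$-superalgebra and } v\cdot A=0\}$$
is a subgroup of $BQ(k,H_4)$. It depends only on the line $kv$.

When all of $V$ acts as zero, $\#$ is the graded tensor product and $\overline{A}$ is the graded opposite algebra. In this case $F$ and $G$ are bijective if and only if $A$ is graded central simple (\cite{wall}, \cite[Chapter IV]{lam}). The classes of these algebras form the subgroup $i_0(BW(k))$, which we denote by $BW(k)$. It lies in every $BQ_v$. \medskip

{\it The sign of a module.} Let $P\neq 0$ be a $D(H_4)$-module. On $\End(P)$ the elements $g,\gamma$ act by conjugation, and
$$\partial\cdot f=\partial_Pf-(g\cdot f)\partial_P,\qquad \delta\cdot f=\delta_Pf-(\gamma\cdot f)\delta_P.$$
Thus $\End(P)$ is a $V$-superalgebra if and only if $z_P$ is a scalar $\zeta$. We call $\zeta=\pm1$ the {\it sign} of $P$. In this case $v_P$ is odd and $v\cdot f=[v_P,f]$ for all $v\in V$. By (\ref{relations}),
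\begin{equation}\label{pairing}
(\alpha'\partial+\beta'\delta)\cdot(\alpha\partial+\beta\delta)_P=(1-\zeta)(\alpha\beta'+\alpha'\beta)
\qquad(\alpha,\beta,\alpha',\beta'\in k).
\end{equation}

{\it Braided commutators.} For $y,c$ in a Yetter-Drinfeld module algebra $A$, put
$$\{y,c\}=yc-c_{(0)}(c_{(1)}\cdot y)=F(y\# 1-1\# y)(c).$$
If $A$ is $H$-Azumaya and $\{y,A\}=0$, then $y\# 1=1\# y$, so $y\in k$.

Now let $A$ be a $V$-superalgebra, and let $y\in A$ be homogeneous with $\partial\cdot y\in k$. Inspection of $l=1,g,h,gh$ shows that $l\cdot y=\gamma^{|y|}(l)\,y+\delta(l)\,\partial\cdot y$ for all $l\in H_4$, where $\gamma^0=\varepsilon$. Therefore
\begin{equation}\label{commutator}
\{y,c\}=[y,c]-(\partial\cdot y)\,\delta\cdot c\qquad\forall c\in A.
\end{equation}

\begin{lemma}\label{centralizer}
Let $A$ and $B$ be $H$-Azumaya algebras. If $w\in B\# A$ satisfies $\{w,b\# 1\}=0$ for all $b\in B$, then $w\in 1\# A$.
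\end{lemma}

\pf Write $w=\sum_i b_i\# a_i$ with the $a_i$ linearly independent. The hypothesis says that
$$\sum_i\{b_i,b_{(0)}\}\otimes b_{(1)}\cdot a_i=0\qquad\forall b\in B.$$
Use this with $b_{(0)}$ in place of $b$, and let $S^{-1}(b_{(1)})$ act on the second factor. We get
$$0=\sum_i\{b_i,b_{(0)}\}\otimes S^{-1}(b_{(2)})b_{(1)}\cdot a_i=\sum_i\{b_i,b\}\otimes a_i.$$
So $\{b_i,B\}=0$, and each $b_i$ is a scalar. \hfill$\Box$

\section{Inner derivations and the Brauer-Wall group}

In this section we compare the subgroups $BQ_u$ and $BQ_v$ for a basis $u,v$ of $V$. We first show that membership in both forces the action of $V$ to be inner.

\begin{proposition}\label{inner}
Let $u,v$ be a basis of $V$ and let $A$ be an $H_4$-Azumaya $V$-superalgebra with $u\cdot A=0$. If $[A]\in BQ_v$, there is an odd $w\in A$ such that
\begin{equation}\label{w}
w^2=0,\qquad v\cdot a=[w,a]\quad\forall a\in A.
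\end{equation}
\end{proposition}

\pf Represent $[A]^{-1}$ by an $H_4$-Azumaya $V$-superalgebra $B$ with $v\cdot B=0$. By (\ref{trivial}) we may identify $B\# A$ with some $\End(P)$, and we regard $A$ and $B$ as subalgebras of it. Since $B\# A$ is a $V$-superalgebra, $P$ has a sign $\zeta$. Write $v=\alpha\partial+\beta\delta$ and $u=\alpha'\partial+\beta'\delta$, and consider the odd element
$$w=(\alpha\partial+\zeta\beta\delta)_P.$$
By (\ref{pairing}), $\partial\cdot w=(\zeta-1)\beta$. So for $b\in B$ formula (\ref{commutator}) gives
$$\{w,b\}=(\alpha\partial+\zeta\beta\delta)\cdot b-(\zeta-1)\beta\,\delta\cdot b=v\cdot b=0.$$
By Lemma \ref{centralizer}, $w\in A$. Hence $u$ annihilates $w$, and (\ref{pairing}) yields
$$0=u\cdot w=(1-\zeta)(\alpha\beta'-\alpha'\beta).$$
As $u$ and $v$ are independent, $\zeta=1$. Thus $w=v_P$, so that $v\cdot a=[w,a]$, and $w^2=\alpha\beta(1-\zeta)=0$ by (\ref{relations}). \hfill$\Box$

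\begin{proposition}\label{erase}
Let $u,v$ be a basis of $V$ and let $A$ be an $H_4$-Azumaya $V$-superalgebra with $u\cdot A=0$. If some odd $w\in A$ satisfies (\ref{w}), then $[A]\in BW(k)$.
\end{proposition}

\pf Let $A_0$ be the graded algebra $A$ with $V$ acting as zero. We check that $A_0$ is graded central simple. A graded ideal of $A$ is stable under $g,\gamma,u$ and $v=[w,-]$, so it is a subcomodule. It is then stable under $Im(F)=\End(A)$, so it equals $0$ or $A$. A homogeneous $y$ with $[y,A]=0$ is annihilated by $u$ and $v$, hence by $\partial$. By (\ref{commutator}), $\{y,A\}=0$, so $y\in k$. Thus $A_0$ defines a class in $BW(k)$.

We now show that $[A]=[A_0]$. Since $h$ annihilates $\overline{A_0}$, the product of $A\#\overline{A_0}$ is that of the graded tensor product. In other words, $A\#\overline{A_0}=A_0\#\overline{A_0}$ as graded algebras. The map $F$ of $A_0$ is therefore an isomorphism of graded algebras
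$$F_0\colon A\#\overline{A_0}\longrightarrow\End(Q),$$
where $Q$ is the graded vector space $A$. Let $g$ and $\gamma$ act on $Q$ by the grading, $u$ as zero, and $v$ as left multiplication by $w$. Since $w$ is odd and $w^2=0$, this makes $Q$ a $D(H_4)$-module of sign $1$.

The element $u$ annihilates both $A\#\overline{A_0}$ and $\End(Q)$. The element $v$ acts on them as $[w\# 1,-]$ and $[v_Q,-]$ respectively, and $F_0(w\# 1)=v_Q$. Hence $F_0$ is $D(H_4)$-linear, and $[A][A_0]^{-1}=1$ by (\ref{trivial}). \hfill$\Box$ \medskip

It remains to see that $BQ_u\neq BW(k)$. For $a,t,s\in k$, grade $k[x]/(x^2-a)$ by declaring $x$ odd. The map $d$ with $d(1)=0$ and $d(x)=1$ is an odd derivation of square zero. Letting $\partial$ act as $td$ and $\delta$ as $sd$, we obtain a $V$-superalgebra. It is the algebra $C(a;t,s)$ of \cite{CC}.

\begin{lemma}\label{example}
If $2a\neq st$, then $C=C(a;t,s)$ is $H_4$-Azumaya. In this case, for $0\neq v\in V$, we have $[C]\in BQ_v$ if and only if $v\cdot x=0$.
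\end{lemma}

\pf Both $F(x\# 1)$ and $G(1\# x)$ are multiplication by $x$. Both $F(x\# 1-1\# x)$ and $G(1\# x-x\# 1)$ send $1$ to $0$ and $x$ to $\{x,x\}$, which is $2a-st$ by (\ref{commutator}). So the images of $F$ and $G$ contain $d$ and multiplication by $x$. These two operators generate $\End(C)$, so $F$ and $G$ are surjective, hence bijective.

If $v\cdot x=0$, then $v\cdot C=0$ and $[C]\in BQ_v$. Suppose that $[C]\in BQ_v$ and $v\cdot x\neq 0$. Since $V\cdot x\subseteq k$, we can complete $v$ to a basis $u,v$ of $V$ with $u\cdot C=0$. Proposition \ref{inner} gives $w=\mu x$ with $\mu^2a=w^2=0$ and $2\mu a=[w,x]=v\cdot x\neq 0$, a contradiction. \hfill$\Box$

\section{The position of $BM(k,H_4,R_t)$ and $BC(k,H_4,r_s)$ in $BQ(k,H_4)$}

We now identify the line of $V$ that corresponds to each quasitriangular or coquasitriangular structure.

\begin{lemma}\label{lines}
For all $t,s\in k$ we have $Im(i_t)=BQ_{t\partial-\delta}$ and $Im(\iota_s)=BQ_{\partial-s\delta}$.
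\end{lemma}

\pf The coaction of $A$ is induced by $R_t$ if and only if every $p\in H_4^*$ acts on $A$ as $(p\otimes\id)(R_t)$. On the basis $\varepsilon,\gamma,\delta,\gamma\delta$ of $H_4^*$ this expression takes the values $1,g,t\partial,tg\partial$. So the condition is that $\gamma$ acts as $g$ and $\delta$ as $t\partial$.

The action of $A$ is induced by $r_s$ if and only if every $l\in H_4$ acts on $A$ as $r_s(l\otimes -)$. On the basis $1,g,\partial,g\partial$ of $H_4$ this expression takes the values $\varepsilon,\gamma,s\delta,s\gamma\delta$. So the condition is that $g$ acts as $\gamma$ and $\partial$ as $s\delta$. \hfill$\Box$

\begin{theorem}\label{intersection}
Let $u,v\in V$ be nonzero. Then $BQ_u\cap BQ_v\neq BW(k)$ if and only if $ku=kv$. In particular, for all $t,s\in k$:
\begin{enumerate}
\item[(1)] $Im(i_t)\cap Im(\iota_s)\neq BW(k)$ exactly when $ts=1$, and then $Im(i_t)=Im(\iota_s)$;
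\item[(2)] $Im(i_t)\cap Im(i_s)\neq BW(k)$ exactly when $t=s$;
\item[(3)] $Im(\iota_t)\cap Im(\iota_s)\neq BW(k)$ exactly when $t=s$.
\end{enumerate}
\end{theorem}

\pf If $ku\neq kv$, the intersection is $BW(k)$ by Propositions \ref{inner} and \ref{erase}. If $ku=kv$, then $BQ_u=BQ_v$. Write $u=\alpha\partial-\beta\delta$ and choose $a\in k$ with $2a\neq\alpha\beta$. By Lemma \ref{example}, $[C(a;\beta,\alpha)]$ lies in $BQ_u$ but not in $BQ_{u'}$ for $u'\notin ku$. Hence it does not lie in $BW(k)$.

Statements (1)--(3) follow from Lemma \ref{lines}. Indeed, $t\partial-\delta$ and $\partial-s\delta$ are proportional exactly when $ts=1$, and within either family different parameters give different lines. \hfill$\Box$

\begin{remark}{\rm Lemmas \ref{example} and \ref{lines} also give \cite[Theorem 3.3]{CC}: the class of $C(a;t,s)$ lies in $Im(i_l)$ exactly when $s=lt$, and in $Im(\iota_l)$ exactly when $t=ls$.}
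\end{remark}

\section{The exact sequence for $BQ_{grad}(k,H_4)$}

In this last section we show that the sign of a module also accounts for \cite[Theorem 5.2]{CC}. The subgroup $BQ_{grad}(k,H_4)$ considered there is the set of classes of $H_4$-Azumaya $V$-superalgebras.

The quotient $D(H_4)/(z-1)$ is Nichols Hopf algebra $E(2)$. In terms of its standard generators $c,x_1,x_2$, the projection $T$ sends $g$ and $\gamma$ to $c$, $\partial$ to $cx_1$ and $\delta$ to $cx_2$. Let $R_N$ be the image under $T\otimes T$ of the canonical quasitriangular structure of $D(H_4)$, as in \cite[(5.1)]{CC}.

We need two more general facts from \cite{CVZ,CVZ2}. The first is the form of (\ref{trivial}) for $BM(k,H,R)$: an $H$-Azumaya algebra with coaction induced by $R$ has trivial class if and only if it is isomorphic, as an $H$-module algebra, to $\End(Q)$ for some $H$-module $Q$. The second is the isomorphism $\End(P)\#\End(Q)\cong\End(P\otimes Q)$ for Yetter-Drinfeld modules $P$ and $Q$, \cite[Proposition 4.3]{CVZ}.

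\begin{theorem}\label{sequence}
Restriction of scalars along $T$ gives an exact sequence
$$1\longrightarrow\Z_2\longrightarrow BM(k,E(2),R_N)\stackrel{T^*}{\longrightarrow}BQ_{grad}(k,H_4)\longrightarrow 1.$$
\end{theorem}

\pf Restriction along $T$ identifies $E(2)$-module algebras with $V$-superalgebras. By the definition of $R_N$ it preserves the braiding, hence also $\#$, $F$ and $G$. So $T^*$ is a surjective homomorphism. By (\ref{trivial}), its kernel consists of the classes $[\End(P)]$, where $P$ is a $D(H_4)$-module of sign $\zeta=\pm 1$.

The sign depends only on the $V$-superalgebra $\End(P)$. Indeed, the graded center of $\End(P)$ is $k$, so $\delta_P$ is the only odd element whose graded commutator gives the action of $\delta$, and $\partial\cdot\delta_P=1-\zeta$ by (\ref{pairing}). The modules of sign $1$ are the nonzero $E(2)$-modules, so $[\End(P)]$ is trivial in $BM(k,E(2),R_N)$ if and only if $\zeta=1$.

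Signs multiply under tensor products because $z$ is grouplike. Thus the product of any two nontrivial elements of $Ker(T^*)$ is trivial, and $Ker(T^*)$ has order at most $2$. The module $P=k^2$ of \cite{CC}, given by
$$g_P=-\gamma_P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\partial_P=\begin{pmatrix}0&0\\2&0\end{pmatrix},\qquad
\delta_P=\begin{pmatrix}0&1\\0&0\end{pmatrix},$$
satisfies the relations of $D(H_4)$ and has sign $-1$. So the order is $2$. \hfill$\Box$

\end{document}
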